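\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\vac}{|0\rangle}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{\Large\bf Segal--Sugawara vectors for centralizers in type $A$\\ by interpolation}
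\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molev used a column-determinant to construct free generators of the center at the
critical level for the centralizer of a nilpotent matrix. We give a short,
self-contained proof of his theorem. The centralizer is deformed into a direct sum of
general linear Lie algebras. Molev's vectors are then the limits of the coefficients of
polynomials which interpolate Segal--Sugawara vectors of the summands.
\end{abstract}

\section{Introduction}

A finite-dimensional complex Lie algebra $\g$ with an invariant symmetric bilinear form
determines an affine vertex algebra. For simple $\g$, Feigin and Frenkel~\cite{ff} proved
that its center $\z(\wh\g)$ at the critical level is freely generated by the translates of
finitely many vectors. For $\gl_n$ such vectors can be read off from a column-determinant.
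This was found by Chervov and Talalaev~\cite{ct} and proved directly by Chervov and
Molev~\cite{cm}; see also \cite[Ch.~7]{m:so}.

Now let $\ag$ be the centralizer of a nilpotent element $e\in\gl_N$. Panyushev, Premet and
Yakimova~\cite{ppy} showed that $\Sr(\ag)^{\ag}$ is a polynomial algebra, and Brown and
Brundan~\cite{bb} wrote down generators. Arakawa and Premet~\cite{ap} extended the
Feigin--Frenkel theorem to $\ag$ by taking leading terms of central elements of an affine
$W$-algebra. Explicit generators of $\z(\wh\ag)$ for every $e$ were then given by
Molev~\cite[Thm~2.1]{m:cc}. Other generators, for Jordan blocks of equal size, appear
in~\cite{m:ta}.

The proof in \cite{m:cc} is the only one we know for general $e$. It applies six families
of generators of $\ag[t]$ to the column-determinant and estimates the degrees of the
resulting determinants case by case. It also needs a separate calculation with an auxiliary
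derivation. That the vectors generate the center is deduced from
\cite{ap}, \cite{bb}, \cite{ppy} and \cite{y:sp}.

The purpose of this note is to prove Molev's theorem (Theorem~\ref{thm:main}) without
those calculations. We include $\ag$ in a family of Lie algebras $\ag_\ve$. For $\ve\ne0$,
the algebra $\ag_\ve$ is a direct sum of general linear Lie algebras attached to the points
$\ve,2\ve,3\ve,\dots$. We write down polynomials whose values at suitable points of this
list are central vectors for the corresponding summands, and let the points collide.
The action of the loop algebra on a determinant has to be computed only for $e=0$, where it
takes half a page. An elementary argument then shows that the vectors generate the center.
None of the theorems quoted above is used.

Several ingredients come from earlier work. McNinch and Testerman~\cite{mt} deformed a Levi
subalgebra into a nilpotent centralizer to obtain central subalgebras of the latter. The
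collision of points is familiar from Gaudin models, where it produces Takiff algebras; see
\cite{mpr} and \cite{y:bh}. Our proof for $e=0$ is a variant of that in \cite{cm},
shortened by the exterior calculus commonly used for Capelli determinants and Manin
matrices \cite{cfr}, \cite{iu}. In the last step, the slice and the check of its
transversality are those of \cite[Sec.~4]{bb}. We apply them directly to the loop algebra,
in the spirit of Ra\"{\i}s and Tauvel~\cite{rt}.

\section{Segal--Sugawara vectors}

We equip every finite-dimensional complex Lie algebra $\g$ with the \emph{critical form}
\begin{equation}\label{crit}
\langle X,Y\rangle=-\tfrac12\tr(\ad X\,\ad Y).
\end{equation}
Write $X[m]=Xt^m$. The Lie algebra $\wh\g=\g[t,t^{-1}]\oplus\CC\mathbf 1$ has the central
element $\mathbf 1$ and the bracket
\[
\big[X[m],Y[l]\big]=[X,Y][m+l]+m\,\de_{m,-l}\langle X,Y\rangle\mathbf 1.
\]
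The \emph{vacuum module} $V(\g)$ is generated by a vector $\vac$ subject to $\g[t]\vac=0$
and $\mathbf 1\vac=\vac$. We identify it with $\U(\g_-)$, where $\g_-=t^{-1}\g[t^{-1}]$.
The \emph{translation operator} $T$ on $V(\g)$ is defined by
\[
T\vac=0,\qquad \big[T,X[m]\big]=-m\,X[m-1].
\]
The vectors killed by $\g[t]$ are called \emph{Segal--Sugawara vectors}. They form the
center $\z(\wh\g)$ of the vertex algebra $V(\g)$, which is a commutative $T$-stable
subalgebra of $\U(\g_-)$; see e.g.\ \cite[Sec.~2]{ap}. A set of Segal--Sugawara vectors is
\emph{complete} if their images under $1,T,T^2,\dots$ are algebraically independent and
generate $\z(\wh\g)$.

Let $\ag$ be the centralizer of a nilpotent matrix $e\in\gl_N$ of Jordan type
$\la_1\leqslant\dots\leqslant\la_n$, and put $\mu_{ij}=\min(\la_i,\la_j)$. As in \cite{bb}
and \cite{m:cc}, we use the standard basis
\[
E_{ij}^{(r)},\qquad 1\leqslant i,j\leqslant n,\qquad \la_j-\mu_{ij}\leqslant r<\la_j .
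\]
The $(i,j)$ block of the matrix $E_{ij}^{(r)}$ has ones in the positions $(c,c+r)$, and all
its other entries are zero. Thus $\ag$ is an associative algebra with the identity
$\sum_a E_{aa}^{(0)}$ and the product
\begin{equation}\label{prod}
E_{ij}^{(r)}E_{kl}^{(s)}=\de_{jk}\,E_{il}^{(r+s)},
\end{equation}
where the right hand side is zero if $r+s\geqslant\la_l$. Its critical form is
\begin{equation}\label{form}
\big\langle E_{ij}^{(r)},E_{kl}^{(s)}\big\rangle
=\de_{r0}\,\de_{s0}\big(\de_{ij}\de_{kl}\,\mu_{ik}
-\de_{il}\de_{jk}\,(\mu_{i1}+\dots+\mu_{in})\big),
\end{equation}
which is the form used in \cite{m:cc}. To see this, take $X=E_{ij}^{(r)}$ and
$Y=E_{kl}^{(s)}$ in
\[
\ad X\,\ad Y:\ Z\mapsto XYZ+ZYX-XZY-YZX.
\]
By \eqref{prod}, all four terms are traceless unless $r=s=0$. In that case the maps
$Z\mapsto XZY$ and $Z\mapsto YZX$ both have trace $\de_{ij}\de_{kl}\,\mu_{ik}$. The first
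two terms have traces $\de_{il}\de_{jk}\sum_a\mu_{ia}$ and
$\de_{il}\de_{jk}\sum_a\mu_{ja}$. These are equal, since $E_{ij}^{(0)}$ and $E_{ji}^{(0)}$
are both defined only when $\la_i=\la_j$.

The \emph{column-determinant} of an $n\times n$ matrix over a ring is
\[
\cdet[A_{ij}]=\sum_{\sigma\in\mathfrak S_n}\sgn\sigma\cdot A_{\sigma(1)1}\cdots A_{\sigma(n)n}.
\]
Set $E_{ij}(u)=\sum_r E_{ij}^{(r)}[-1]\,u^r$, summed over $\la_j-\mu_{ij}\leqslant r<\la_j$,
and define $\phi_k^{(r)}\in V(\ag)$ by
\[
\cdet\big[\de_{ij}(x+\la_jT)+E_{ij}(u)\big]\vac=x^n+\sum_{k=1}^n\phi_k(u)\,x^{n-k},
\qquad \phi_k(u)=\sum_r\phi_k^{(r)}u^r .
\]
As $x$ commutes with all entries, $\phi_k(u)$ is a sum of principal minors:
\begin{equation}\label{minors}
\phi_k(u)=\sum_{|J|=k}\cdet\big[\de_{ij}\la_jT+E_{ij}(u)\big]_{i,j\in J}\,\vac .
\end{equation}
Here $J$ runs over subsets of $\{1,\dots,n\}$, each listed in increasing order.

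\begin{thm}[Molev \cite{m:cc}]\label{thm:main}
The vectors $\phi_k^{(r)}$, where $1\leqslant k\leqslant n$ and
\begin{equation}\label{range}
\la_{n-k+2}+\dots+\la_n<r+k\leqslant\la_{n-k+1}+\dots+\la_n,
\end{equation}
lie in $\z(\wh\ag)$ and form a complete set of Segal--Sugawara vectors.
\end{thm}

We will derive the first assertion from its special case $e=0$, which goes back to
\cite{cm} and \cite{ct} and is reproved in Section~\ref{sec:proof}. By \eqref{form}, the
matrix units of $\gl_q$ satisfy
$\langle e_{ij},e_{kl}\rangle=\de_{ij}\de_{kl}-q\,\de_{il}\de_{jk}$.

\begin{lem}\label{lem:gl}
For $1\leqslant k\leqslant q$, the center $\z(\wh\gl_q)$ contains the vector
\[
S_k=\sum_{|J|=k}\cdet\big[\de_{ij}T+e_{ij}[-1]\big]_{i,j\in J}\,\vac,
\qquad J\subset\{1,\dots,q\}.
\]
\end{lem}

\begin{example}
Let $(\la_1,\la_2)=(1,2)$. For $\ve\ne0$, give $\gl_2\oplus\gl_1$ the basis
\[
E_{i1}^{(0)}=e_{i1},\qquad E_{i2}^{(1)}=-\ve\,e_{i2}\quad(i=1,2),\qquad
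E_{22}^{(0)}=e_{22}+h,
\]
where $h$ is the identity of $\gl_1$. As $\ve\to0$, the structure constants tend to those of
$\ag$. In this basis the Segal--Sugawara vector $-\ve S_2$ of $\gl_2$ reads
\[
E_{11}^{(0)}[-1]\,E_{22}^{(1)}[-1]-E_{21}^{(0)}[-1]\,E_{12}^{(1)}[-1]+E_{22}^{(1)}[-2].
\]
It stays central in the limit, where it becomes $\phi_2^{(1)}$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:gl}]
The identity matrix $I$ lies in the kernel of the form. Hence $I[m]$ is central in
$\wh\gl_q$, and it acts on $V(\gl_q)$ as zero for $m\geqslant0$. This settles the case
$q=1$. For $q\geqslant2$ the Lie algebra $\sll_q[t]$ is generated by $\sll_q$ and
$e_{q1}[1]$. So it suffices to show that all $e_{ab}[0]$ and $e_{q1}[1]$ kill
\[
\cdet[M_{ij}]\vac=x^q+S_1x^{q-1}+\dots+S_q,\qquad M_{ij}=\de_{ij}(x+T)+e_{ij}[-1].
\]

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_q$, with left derivatives
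$\partial_1,\dots,\partial_q$. On $\Lambda\otimes V(\gl_q)[x]$ consider the operators
\[
\om_j=\sum_i\theta_iM_{ij},\qquad F_{ab}=e_{ab}[0]-\theta_b\partial_a .
\]
Put $v=1\otimes\vac$ and
$\Omega=\om_1\cdots\om_q\,v=\theta_1\cdots\theta_q\otimes\cdet[M_{ij}]\vac$. The commutator
\[
[M_{ij},M_{kl}]=\big(\de_{ij}e_{kl}+\de_{kj}e_{il}-\de_{kl}e_{ij}-\de_{il}e_{kj}\big)[-2]
\]
is symmetric in $i$ and $k$. Therefore
$\om_j\om_l+\om_l\om_j=\sum_{i,k}\theta_i\theta_k[M_{ij},M_{kl}]=0$ for all $j,l$. The
$\om_j$ also anticommute with the $\theta_i$. From
$[e_{ab}[0],M_{ij}]=\de_{bi}M_{aj}-\de_{aj}M_{ib}$ and
$[\theta_b\partial_a,\om_j]=\theta_bM_{aj}$ we get
\begin{equation}\label{F}
[F_{ab},\om_j]=-\de_{aj}\,\om_b,\qquad F_{ab}\,v=0 .
\end{equation}
Thus $F_{ab}\Omega=-\de_{ab}\Omega$. Since $\theta_b\partial_a\Omega=\de_{ab}\Omega$, it
follows that $e_{ab}[0]\,\Omega=0$.

Next, $e_{q1}[1]\,\om_q v=-q\,\theta_1v$, while for $j<q$ we have
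\[
\big[e_{q1}[1],\om_j\big]=\theta_1e_{qj}[0]+\theta_je_{q1}[0]=\theta_1F_{qj}+\theta_jF_{q1}.
\]
By \eqref{F} and anticommutativity, for $j<q$,
\[
\om_1\cdots\om_{j-1}\,(\theta_aF_{qb})\,\om_{j+1}\cdots\om_q\,v
=\om_1\cdots\om_{j-1}\,\om_b\,\om_{j+1}\cdots\om_{q-1}\,\theta_a\,v .
\]
Write $W=\om_1\cdots\om_{q-1}\theta_1v$. The right hand side is $W$ for $(a,b)=(1,j)$ and
$\de_{j1}W$ for $(a,b)=(j,1)$. The Leibniz rule now gives
$e_{q1}[1]\,\Omega=(q-1)W+W-qW=0$.
\end{proof}

\paragraph{Deformation of the centralizer.}
For $\ve\in\CC$ set
\[
z_c=c\,\ve,\qquad P_d(w)=(w-z_1)\cdots(w-z_d),\qquad p_j(w)=P_{\la_j}(w),
\]
with $P_0=1$. The $n\times n$ matrices $[f_{ij}]$ over $\CC[w]$ such that
$p_j\mid p_if_{ij}$ for all $i,j$ form an algebra. Those with $p_j\mid f_{ij}$ for all $i,j$
form a two-sided ideal in it. Let $\ag_\ve$ be the quotient. The condition
$p_j\mid p_if_{ij}$ says that $f_{ij}$ is a multiple of $p_j/P_{\mu_{ij}}$. Hence $\ag_\ve$
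has the basis
\begin{equation}\label{basis}
E_{ij}^{(\la_j-d)}=\frac{p_j(w)}{P_d(w)}\;e_{ij},\qquad 1\leqslant d\leqslant\mu_{ij}.
\end{equation}
For $\ve=0$ this is $E_{ij}^{(r)}=w^re_{ij}$, so that $\ag_0=\ag$ by \eqref{prod}.

The polynomials $p_j/P_d$ with $1\leqslant d\leqslant\la_j$ are monic of degrees
$\la_j-1,\dots,0$. With $\ve$ regarded as a variable, they form a $\CC[\ve]$-basis of
$\CC[\ve,w]/(p_j)$. So the structure constants in the basis \eqref{basis} are polynomials in
$\ve$, and by \eqref{crit} so are the values of the critical form. Identify all the spaces
$V(\ag_\ve)$ with one vector space $V$ by means of the Poincar\'e--Birkhoff--Witt basis of
ordered monomials in the $E_{ij}^{(r)}[m]$, $m<0$. Reordering with the commutation relations
shows that
\begin{equation}\label{poly}
\text{any fixed word in $T$ and the $E_{ij}^{(r)}[m]$, $m\in\mathbb Z$, sends $\vac$ to an
element of $V[\ve]$.}
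\end{equation}

Suppose that $\ve\ne0$, so that the $z_c$ are distinct. Then $\ag_\ve$ has a second basis
\[
e_{ij}^{\,c}=\frac{p_j(w)}{p_j'(z_c)\,(w-z_c)}\;e_{ij},\qquad 1\leqslant c\leqslant\mu_{ij}.
\]
The polynomial in front of $e_{ij}$ equals $1$ at $z_c$ and vanishes at the other roots of
$p_j$. Modulo $p_j$, multiplying it by any $f(w)$ amounts to multiplying it by $f(z_c)$.
It follows that $e_{ij}^{\,c}\,e_{kl}^{\,d}=\de_{cd}\,\de_{jk}\,e_{il}^{\,c}$. Therefore
\[
\ag_\ve=\g_1\oplus\dots\oplus\g_{\la_n},\qquad \g_c\cong\gl_{|I_c|},\qquad
I_c=\{i\mid\la_i\geqslant c\},
\]
where the ideal $\g_c$ has the matrix units $e_{ij}^{\,c}$ with $i,j\in I_c$. The critical
form of $\ag_\ve$ is the orthogonal sum of the critical forms of the $\g_c$. So $V(\g_c)$
embeds in $V(\ag_\ve)$ compatibly with $T$, and it is killed by $\g_d[t]$ for $d\ne c$.
By Lemma~\ref{lem:gl},
\begin{equation}\label{Skc}
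S_k^{\,c}=\sum_{J\subset I_c,\ |J|=k}
\cdet\big[\de_{ij}T+e_{ij}^{\,c}[-1]\big]_{i,j\in J}\,\vac\ \in\ \z(\wh\ag_\ve).
\end{equation}

\paragraph{Interpolation.}
For any $\ve$ define operators on $V(\ag_\ve)$, polynomial in a variable $z$, by
\[
L_{ij}(z)=\de_{ij}\,p_j'(z)\,T+\sum_{d=1}^{\mu_{ij}}P_{d-1}(z)\,E_{ij}^{(\la_j-d)}[-1].
\]
Newton's interpolation formula is the telescoping sum
\[
(w-z)\sum_{d=1}^{\mu}\frac{P_{d-1}(z)}{P_d(w)}
=\sum_{d=1}^{\mu}\Big(\frac{P_{d-1}(z)}{P_{d-1}(w)}-\frac{P_d(z)}{P_d(w)}\Big)
=1-\frac{P_\mu(z)}{P_\mu(w)} .
\]
Take $\mu=\mu_{ij}$ and $z=z_c$ with $c\leqslant\mu_{ij}$, so that the right hand side
is $1$. Multiplying by $p_j(w)/(w-z_c)$ and using \eqref{basis}, we obtain
\begin{equation}\label{value}
L_{ij}(z_c)=p_j'(z_c)\,\big(\de_{ij}T+e_{ij}^{\,c}[-1]\big)
\qquad\text{for}\quad i,j\in I_c,\quad \ve\ne0 .
\end{equation}

Fix $k\in\{1,\dots,n\}$ and set
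\[
G(z)=\sum_{J=\{j_1<\dots<j_k\}}\ \prod_{a=1}^k\frac{p_{n-k+a}(z)}{p_{j_a}(z)}\,\cdot\,
\cdet\big[L_{ij}(z)\big]_{i,j\in J}\,\vac .
\]
Each fraction is a polynomial in $z$ and $\ve$, because $j_a\leqslant n-k+a$. Let $H(z)$ be
the remainder of $G(z)$ on division by the monic polynomial $p_{n-k+1}(z)$.

Let $\ve\ne0$ and $1\leqslant c\leqslant\la_{n-k+1}$. Then every numerator $p_{n-k+a}$ has a
simple zero at $z_c$. So the value of the $a$-th fraction at $z_c$ is $0$ if $j_a\notin I_c$,
and is $p'_{n-k+a}(z_c)/p'_{j_a}(z_c)$ if $j_a\in I_c$. Only the subsets $J\subset I_c$
contribute, and \eqref{value} gives
\[
H(z_c)=G(z_c)=p'_{n-k+1}(z_c)\cdots p'_n(z_c)\;S_k^{\,c}.
\]
By \eqref{Skc}, the polynomial $H(z)$ takes values in $\z(\wh\ag_\ve)$ at $\la_{n-k+1}$
distinct points. Its degree is less than $\la_{n-k+1}$, so all its coefficients lie in
$\z(\wh\ag_\ve)$. That is,
\[
E_{ij}^{(s)}[m]\,H(z)=0\qquad\text{for all $i,j,s$ and all $m\geqslant0$.}
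\]
By \eqref{poly} the left hand side belongs to $V[z,\ve]$. Hence these equations also hold
at $\ve=0$.

At $\ve=0$ we have $p_j(z)=z^{\la_j}$ and
$L_{ij}(z)=z^{\la_j-1}\big(\de_{ij}\la_jT+E_{ij}(z^{-1})\big)$. Comparing with
\eqref{minors}, we find
\[
G(z)=\sum_r\phi_k^{(r)}\,z^{\la_{n-k+1}+\dots+\la_n-r-k}.
\]
The remainder $H(z)$ consists of the terms with exponents $0,1,\dots,\la_{n-k+1}-1$. These
are exactly the terms with $r$ in the range \eqref{range}. This proves that the vectors in
the theorem lie in $\z(\wh\ag)$.

\paragraph{Completeness.}
The canonical filtration of $V(\ag)=\U(\ag_-)$ is preserved by $T$ and by $\ag[t]$, and they
act by derivations on the associated graded algebra $\Sr(\ag_-)$. For $m\geqslant0$, the
derivation $X[m]$ sends $Y[-l]$ to $[X,Y][m-l]$ if $l>m$, and to zero otherwise. The symbol
of any Segal--Sugawara vector therefore lies in the algebra of invariants
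$\Sr(\ag_-)^{\ag[t]}$, which we now determine.

Following \cite[Sec.~4]{bb}, let $\xi\in\ag^*$ take the value $1$ on the vectors
$E_{i,i+1}^{(\la_{i+1}-1)}$ with $i<n$, and $0$ on the other basis vectors. Let $\bg$ be the
span of the $E_{ij}^{(r)}$ with $i<n$, and put
\[
\ag^\xi=\{Y\in\ag\mid \xi(XY)=\xi(YX)\text{ for all }X\in\ag\}.
\]
We claim that
\begin{equation}\label{trans}
\ag^\xi\cap\bg=0 .
\end{equation}
Let $Y=\sum Y_{ij}$ lie in the intersection, where $Y_{ij}=\sum_ry_{ij}^{(r)}E_{ij}^{(r)}$.
For $i<j$ take $X=E_{j-1,i}^{(\la_j-1-r)}$. Then $\xi(XY)=y_{ij}^{(r)}$, whereas
$\xi(YX)=\xi(Y_{i-1,j-1}X)$, understood as zero if $i=1$. Induction on $i$ gives $Y_{ij}=0$
for $i<j$. For $j\leqslant i<n$ take $X=E_{j,i+1}^{(\la_{i+1}-1-r)}$. Then
$\xi(YX)=y_{ij}^{(r)}$, whereas $\xi(XY)=\xi(XY_{i+1,j+1})$. As $Y_{nj}=0$ for all $j$,
descending induction on $i$ gives $Y_{ij}=0$ for $j\leqslant i$. This proves \eqref{trans}.

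Let $C\subset\Sr(\ag_-)$ be the polynomial algebra in the variables $E_{nj}^{(s)}[-l]$. Let
$\pi:\Sr(\ag_-)\to C$ be the graded homomorphism which fixes these variables and kills
$Y[-l]$ for $Y\in\bg$. Let $\gamma$ be the automorphism of $\Sr(\ag_-)$ given by
$Y[-l]\mapsto Y[-l]+\de_{l1}\,\xi(Y)$ for $Y\in\ag$. Both maps commute with $T$, and hence so
does $\rho=\pi\gamma$.

We show that $\rho$ is injective on $\Sr(\ag_-)^{\ag[t]}$. Evaluating on generators, we find
\[
\gamma\,X[m]\,\gamma^{-1}=X[m]+D_{X,m},\qquad m\geqslant0,
\]
where $D_{X,m}$ is the derivation $Y[-l]\mapsto\de_{l,m+1}\,\xi([X,Y])$. Let $f$ be a nonzero
invariant, and let $g$ be the nonzero homogeneous component of $\gamma(f)$ of least degree.
Since $X[m]$ preserves the degree and $D_{X,m}$ lowers it by one, we have $D_{X,m}\,g=0$ for
all $X$ and $m$. The functionals $\xi([X,\,\cdot\,])$ make up the whole annihilator of
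$\ag^\xi$ in $\ag^*$. So if we extend a basis of $\ag^\xi$ to a basis of $\ag$, the $D_{X,m}$
include the partial derivatives in all the variables $Y[-l]$ with $Y$ an added basis vector.
Hence $g\in\Sr(t^{-1}\ag^\xi[t^{-1}])$. By \eqref{trans}, $\pi$ is injective on this
subalgebra. Thus $\pi(g)$ is a nonzero homogeneous component of $\rho(f)$, and $\rho(f)\ne0$.

The vector $\phi_k^{(r)}$ has filtration degree at most $k$. Its image $\bar\phi_k^{(r)}$ in
$\Sr^k(\ag_-)$ is the coefficient of $u^r$ in the sum of the principal $k\times k$ minors of
the matrix $[E_{ij}(u)]$, whose entries now commute. The map $\rho$ fixes the last row of this
matrix. In each row $i<n$ it leaves the single nonzero entry $u^{\la_{i+1}-1}$, in column
$i+1$. So only the minor with $J=\{n-k+1,\dots,n\}$ survives, and
\[
\sum_r\rho\big(\bar\phi_k^{(r)}\big)\,u^r
=(-1)^{k-1}\,u^{\la_{n-k+2}+\dots+\la_n-k+1}\,E_{n,n-k+1}(u).
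\]
Put $s=r+k-1-(\la_{n-k+2}+\dots+\la_n)$. Condition \eqref{range} means that
$0\leqslant s<\la_{n-k+1}$, and under this condition
\[
\rho\big(T^m\bar\phi_k^{(r)}\big)=(-1)^{k-1}\,m!\;E_{n,n-k+1}^{(s)}[-m-1],\qquad m\geqslant0 .
\]
Up to nonzero factors, these are the variables of $C$, each occurring once. The elements
$T^m\bar\phi_k^{(r)}$ are invariant, being the symbols of the central vectors
$T^m\phi_k^{(r)}$. Hence $\rho$ maps $\Sr(\ag_-)^{\ag[t]}$ isomorphically onto $C$, and these
symbols freely generate $\Sr(\ag_-)^{\ag[t]}$.

The vectors $T^m\phi_k^{(r)}$ are algebraically independent because their symbols are. Any
nonzero element of $\z(\wh\ag)$ has the same symbol as some polynomial in these vectors, so
they generate $\z(\wh\ag)$ by induction on the filtration degree. The theorem is proved.
\qed

\end{document}
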